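\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm,mathtools}
\usepackage[top=2.2cm,bottom=2.2cm,left=2.6cm,right=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Aa}{\mathcal A}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Gg}{\mathcal G}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Rr}{\mathcal R}
\newcommand{\Ss}{\mathcal S}
\newcommand{\spex}{\operatorname{spex}}

\renewenvironment{abstract}
  {\par\noindent\textbf{\abstractname.}\ \ignorespaces}
  {\par\medskip}

\title{\bfseries\Large Spectral extremal hypergraphs without long Berge cycles\\ or a Berge cycle of given length}
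\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix $r\ge3$ and $k\ge3$. For large $n$, we find the unique $n$-vertex $r$-uniform hypergraph of largest adjacency-tensor spectral radius among those with no Berge cycle of length at least $k$. Feng, Lu and Wu recently did this for $k\ge 2r+1$. We also prove that the same hypergraph is extremal when only the length $k$ is forbidden, provided that $r<(k-1)\lfloor k/2\rfloor$. There are exactly two exceptions, $(r,k)=(3,5)$ and $(4,8)$, for which we identify the extremal hypergraph as well. The quadratic order of the bound on $r$ is best possible. Finally, we compute the maximum spectral radius of Berge-triangle-free $3$-uniform and $4$-uniform hypergraphs.
\end{abstract}

\noindent{\small\textbf{\textit{Keywords.}} Uniform hypergraph; Berge cycle; Spectral Tur\'an problem; Sunflower}

\smallskip
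\noindent{\small\textbf{\textit{AMS subject classifications.}} 05C50, 05C65, 05D05}

\section{Introduction}

An \emph{$r$-graph} $\Hh$ has a finite vertex set $V(\Hh)$ and a set of $e(\Hh)$ edges, each an $r$-subset of $V(\Hh)$. We identify $\Hh$ with its edge set. A \emph{Berge path} is a sequence $v_0,e_1,v_1,\ldots,e_t,v_t$ of distinct \emph{base vertices} and distinct edges with $v_{i-1},v_i\in e_i$. If instead $v_t=v_0$, it is a \emph{Berge cycle of length $t$}. We call $\Hh$ \emph{$C_k$-free} if it has no Berge cycle of length $k$, and \emph{$C_{\ge k}$-free} if it has none of length $k$ or more.

The two conditions lead to very different edge problems. A $C_{\ge k}$-free $r$-graph on $n$ vertices has $O(n)$ edges, and sharp bounds are given in \cite{EGMSTZ,FKL,GLSZ,KL}. For $C_k$-free $r$-graphs with $r\ge3$, Gy\H{o}ri and Lemons \cite{GL} proved the bound $O(n^{1+1/\lfloor k/2\rfloor})$, which extends the even cycle theorem of Bondy and Simonovits \cite{BS} and holds for odd $k$ too. Jiang and Ma \cite{JM} improved the constant. For most $k$ the true order of magnitude is unknown.

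For a vector $x$ indexed by $V(\Hh)$ and a vertex set $A$, let $x_A=\prod_{v\in A}x_v$. The spectral radius of the adjacency tensor of $\Hh$ (see \cite{CD,Qi}) is
\[
\rho(\Hh)=\max\Big\{r\sum_{e\in\Hh}x_e:\ x\ge0,\ \sum_v x_v^r=1\Big\}.
\]
For $\Cc\in\{C_k,C_{\ge k}\}$, let $\spex_r(n,\Cc)$ be the largest spectral radius of a $\Cc$-free $r$-graph on $n$ vertices.

For graphs and large $n$, the problem for long cycles was solved by Gao and Hou \cite{GH}. The problem for one even cycle was the subject of a conjecture of Nikiforov \cite{Nik}, proved by Cioab\u{a}, Desai and Tait \cite{CDT}. For a single Berge cycle, spectral bounds have been obtained for linear hypergraphs \cite{HCC,WY}. The work closest to ours is that of Feng, Lu and Wu \cite{FLW}. They found the unique extremal $C_{\ge k}$-free $r$-graph for $k\ge2r+1$ and large $n$, and posed the cases $k=2r-1$ and $k=2r$ as an open problem.

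In this paper we remove the restriction on $k$, and we show that in a wide range it is enough to forbid one length. Put
\[
c:=\min\{k,r\}-1,\quad p:=r-c,\quad s:=\max\Big\{c,\Big\lfloor\frac{k-1}2\Big\rfloor\Big\},\quad
L:=\binom sc\Big(\frac{c}{sp}\Big)^{c/r}.
\]
Thus $p=1$ exactly when $k\ge r$, and $s>c$ exactly when $k\ge2r+1$.

We now define the extremal hypergraphs. Write $n-s=mp+\ell$ with $0\le\ell<p$. Partition the vertices into a \emph{core} $S$ of size $s$, sets $P_1,\ldots,P_m$ of size $p$, and a set $Z$ of size $\ell$. Let $\Ss_n$ consist of the $r$-subsets of $S$ and all sets $F\cup P_i$ with $F\in\binom Sc$. For $k\le 2r$ this is a sunflower with kernel $S$. The $r$-graph $\Ee_n=\Ee^{(r)}_{n,k}$ is obtained from $\Ss_n$ as follows.
\begin{itemize}
\item[(a)] Let $k\ge2r+1$. If $k$ is odd, add nothing. If $k$ is even, fix two vertices $u,v\notin S$ and add all sets $\{u,v\}\cup R$ with $R\in\binom S{r-2}$. These are the constructions of \cite{FLW}.
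\item[(b)] Let $r\le k\le2r$. Fix a set $T$ of $k-r$ vertices outside $S$, and add all missing $r$-subsets of the $(k-1)$-set $S\cup T$.
\item[(c)] Let $k<r$. If $k=3$, take $\lfloor\ell/2\rfloor$ disjoint pairs $Z_i\subseteq Z$ and add the sets $P_i\cup Z_i$. If $k\ge4$, take $a=\lfloor\ell/k\rfloor$ disjoint $k$-sets $Z_1,\ldots,Z_a\subseteq Z$, and for each $i$ add $k-2$ of the sets $P_i\cup A$ with $A\in\binom{Z_i}{k-1}$. If exactly $k-1$ vertices of $Z$ are left, also add their union with $P_{a+1}$.
\end{itemize}
When $p=1$, let $\Mm_n$ be obtained from $\Ss_n$ by adding $\lfloor(n-s)/r\rfloor$ pairwise disjoint $r$-sets outside $S$.

\begin{theorem}\label{thm:long}
Fix $r\ge3$ and $k\ge3$. If $n$ is sufficiently large, then $\Ee_n$ is, up to isomorphism, the only $n$-vertex $C_{\ge k}$-free $r$-graph with spectral radius $\spex_r(n,C_{\ge k})$.
\end{theorem}

\begin{theorem}\label{thm:single}
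Fix $r$ and $k$ with $3\le r<(k-1)\lfloor k/2\rfloor$. If $n$ is sufficiently large, then up to isomorphism there is only one $n$-vertex $C_k$-free $r$-graph with spectral radius $\spex_r(n,C_k)$. It is
\begin{itemize}
\item[(i)] $\Ee_n$, if $(r,k)\notin\{(3,5),(4,8)\}$;
\item[(ii)] $\Mm_n$, if $(r,k)\in\{(3,5),(4,8)\}$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:asymptotic}
In both theorems the maximum spectral radius is $(L+o(1))n^{c/r}$.
\end{corollary}

Theorem~\ref{thm:single} covers every $k\ge\max\{r,4\}$. In particular, it gives the conclusion of \cite{FLW} throughout their range under a weaker hypothesis. It is a hypergraph counterpart of the theorem in \cite{CDT}, but unlike that theorem it holds for odd cycles too. Some bound on $r$ is necessary: we show in Section~\ref{sec:remarks} that $\Ee_n$ is not extremal for $C_k$ when $r>(k-1)^2$.

Triangles are not covered by Theorem~\ref{thm:single}. For them, the constructions of Gy\H{o}ri \cite{Gy} for the edge problem are optimal once the sizes of their parts are chosen suitably.

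\begin{theorem}\label{thm:triangle}
For $n\ge4$, we have $\spex_3(n,C_3)=\max\{(ab^2)^{1/3}:a,b\in\mathbb N,\ 2a+b=n\}$. For sufficiently large $n$, we have $\spex_4(n,C_3)=\big\lfloor\lfloor n/2\rfloor^2/4\big\rfloor^{1/2}$.
\end{theorem}

The outline of our main proof follows \cite{FLW}: separate the large Perron coordinates from the small ones, restrict the links that occur many times, locate the core, and finish with an exchange argument. The estimates in \cite{FLW} rest on a linear bound for the number of edges, which fails for $C_k$-free hypergraphs. We replace it by an unbalanced form of the Gy\H{o}ri--Lemons theorem, applied to dyadic level sets of the Perron vector. This gives a local estimate that serves both for the asymptotics and for the exchange argument. For $k\le 2r$, the edges outside the sunflower are then determined by lower-order terms of the spectral radius.

\section{Preliminaries}

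Implicit constants depend only on $k$ and the uniformity, unless a subscript says otherwise. Put $h:=\lfloor k/2\rfloor$ and $D:=2^{k+3}$. The \emph{weight} of a family $\Dd$ of edges is $x(\Dd):=\sum_{e\in\Dd}x_e$.

A \emph{Perron vector} of $\Hh$ is any vector $x$ attaining the maximum in the definition of $\rho(\Hh)$; it may have zero coordinates. It maximizes $r\,y(\Hh)-\rho(\Hh)\sum_v y_v^r$ over all $y\ge0$, so
\begin{equation}\label{eq:eigen}
\rho(\Hh)x_v^{r-1}=\sum_{e\ni v}x_{e\setminus\{v\}}\qquad\text{for every }v.
\end{equation}

We use two simple facts about families of distinct nonempty sets.
\begin{itemize}
\item[(F1)] A family of more than $DN$ sets on $N$ vertices has a nonempty connected subfamily in which every covered vertex has degree greater than $D$. To see this, repeatedly delete vertices of degree at most $D$ together with their sets, and take a component.
\item[(F2)] Suppose that at most $k+2$ sets and at most $k+2$ vertices have been used. Then among any more than $D$ sets there is an unused set containing an unused vertex. So in a subfamily as in (F1), Berge paths with up to $k$ edges can be grown greedily.
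\end{itemize}

Part (ii) of the next theorem is the Gy\H{o}ri--Lemons bound when $A$ is the whole vertex set. Its proof uses the breadth-first search method of \cite{BS,GL}. The idea of seeking a path whose first and last edges hang from different branches of the tree is taken from Jiang and Ma \cite{JM}. Part (i) is well known.

\begin{theorem}\label{thm:unbalanced}
Let $u,k\ge3$, and let $\Ff$ be a $u$-graph on $N$ vertices in which every edge meets a set $A$.
\begin{itemize}
\item[(i)] If $\Ff$ is $C_{\ge k}$-free, then $e(\Ff)=O(N)$.
\item[(ii)] If $\Ff$ is $C_k$-free, then $e(\Ff)=O(N|A|^{1/h})$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Suppose that $e(\Ff)>DN$, and take a longest Berge path $v_0,e_1,v_1,\ldots$ in a subfamily given by (F1). As there is no long cycle, $v_0\notin e_j$ for $j\ge k$. By maximality, an edge through $v_0$ that is not on the path contains only base vertices, and it avoids $v_j$ for $j\ge k-1$. Hence $v_0$ has degree at most $k+2^k\le D$, a contradiction.

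(ii) Put $\delta=e(\Ff)/(2N)$. We may assume that $\delta$ exceeds a large constant. Repeatedly deleting vertices of degree less than $\delta$ leaves a subhypergraph with minimum degree at least $\delta$ and at least $\delta N$ edges. In it, some $a\in A$ has degree at least $\delta N/|A|$. Take a breadth-first search tree, rooted at $a$, of the vertex--edge incidence graph of this subhypergraph. Let $U_i$ be the set of vertices at depth $2i$, and $E_i$ the set of edges at depth $2i-1$. Every edge of $E_{i+1}$ meets $U_i$ and lies in $U_i\cup U_{i+1}$. We claim that, with $K=2^uD^2$,
\begin{equation}\label{eq:layer}
|E_{i+1}|\le K(|U_i|+|U_{i+1}|)\qquad(0\le i\le h-1).
\end{equation}

Fix $i$. Given $X'\subseteq U_i$ with $|X'|\ge2$, consider its lowest common ancestor in the tree. Color red the vertices of $X'$ in one branch below this ancestor, and color the others blue, so that both colors occur. All tree paths from a red to a blue vertex have the same length $2d$, where $1\le d\le2i\le k-2$, and their inner nodes have depth less than $2i$. Thus $t=k-d\ge2$ has the following property:
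\begin{equation}\label{eq:nopath}
\text{no Berge path with $t$ edges, all in $E_{i+1}$, joins a red vertex to a blue vertex.}
\end{equation}

A random choice gives $X\subseteq U_i$ for which the family $\Gg$ of edges of $E_{i+1}$ with exactly one vertex in $X$ has size at least $2^{-u}|E_{i+1}|$. Call that vertex the \emph{label} of the edge. Let $Y=(U_i\cup U_{i+1})\setminus X$ and $\Rr=\{e\setminus X:e\in\Gg\}$. For \eqref{eq:layer} it suffices to prove that $|\Rr|\le D|Y|$ and $|\Gg|\le D(|X|+|\Rr|)$.

Suppose that $|\Rr|>D|Y|$. Take a subfamily of $\Rr$ as in (F1), extend each member to one edge of $\Gg$, and let $X'$ be the set of labels of these edges. If $|X'|=1$, grow a sequence $R_1,v_1,R_2,\ldots,v_{k-1},R_k$ of distinct members and distinct vertices with $v_j\in R_j\cap R_{j+1}$. Together with the common label it gives a Berge cycle of length $k$. If $|X'|\ge2$, color $X'$ as above. By connectivity, some $v_1$ lies in a member $R$ with a red label and in a member $R'$ with a blue label. Grow a sequence $v_1,R_2,v_2,\ldots,v_{t-1},R_t$ of the same kind, using neither $R$ nor $R'$. The label of $R_t$ differs in color from that of $R$ or that of $R'$, contrary to \eqref{eq:nopath}.

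Suppose next that $|\Gg|>D(|X|+|\Rr|)$. View $\Gg$ as a bipartite graph between $X$ and $\Rr$, and take a connected subgraph of minimum degree greater than $D$. Color its part $X'\subseteq X$ as above. Some $R\in\Rr$ has a red neighbor $z$ and a blue neighbor $z'$. Starting at a vertex of $R$, we grow a Berge path with $t-1$ edges that avoids the labels $z,z'$ and ends in $X'$. From a vertex of a member of $\Rr$, step to a new label adjacent to that member. From a label, step to a new vertex of an adjacent member, using (F2). If $t-1$ is even, begin with one step between two vertices of $R$, using an edge with a new label; this is possible because $|R|=u-1\ge2$. Attaching $z$ or $z'$ at the start of the path contradicts \eqref{eq:nopath}. This proves \eqref{eq:layer}.

The case $i=0$ of \eqref{eq:layer} gives $|U_1|\ge\delta N/(2K|A|)$. For $1\le i\le h-1$, we have
\[
\delta|U_i|\le u(|E_i|+|E_{i+1}|)\le uK(|U_{i-1}|+2|U_i|+|U_{i+1}|).
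\]
Since $\delta\ge6uK$, induction gives $|U_{i+1}|\ge\delta|U_i|/(2uK)\ge|U_i|$. Hence $N\ge|U_h|=\Omega(\delta^hN/|A|)$, that is, $\delta=O(|A|^{1/h})$.
\end{proof}

From here to the end of Section~\ref{sec:exact}, we treat Theorems~\ref{thm:long} and~\ref{thm:single} together. Either $\Cc=C_{\ge k}$ and $\gamma:=0$, or $\Cc=C_k$, $r<(k-1)h$ and $\gamma:=1/h$. In the second case $k\ge4$. In both cases
\[
c\ge2\qquad\text{and}\qquad r\gamma<c.
\]
We call a $\Cc$-free $r$-graph \emph{admissible}. It has no Berge cycle of length $k$ or of length $k':=\max\{k,4\}$. The \emph{exceptional case} is that of $\Cc=C_k$ with $(r,k)\in\{(3,5),(4,8)\}$.

\begin{corollary}\label{cor:count}
In an admissible $r$-graph, every $(c+1)$-set lies in fewer than $k$ edges. If $A\subseteq U$ are vertex sets, then $O(|U||A|^\gamma)$ edges meet $A$ and have at least $c+1$ vertices in $U$.
\end{corollary}

\begin{proof}
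The first assertion is trivial if $c+1=r$. Otherwise $c+1=k$, and $k$ edges through a $k$-set form a Berge cycle of length $k$. For the second, choose in each such edge a $(c+1)$-subset of $U$ that meets $A$. The distinct chosen sets form a $\Cc$-free $(c+1)$-graph on $U$, to which Theorem~\ref{thm:unbalanced} applies.
\end{proof}

The next lemma is our main estimate. Its bound involves only the coordinates in $W$, and not $n$.

\begin{lemma}\label{lem:light}
There is a function $f$, depending only on $r$ and $k$, with $f(\eta)\to0$ as $\eta\to0$ and with the following property. Let $\Hh$ be admissible, let $x\ge0$ satisfy $\sum_v x_v^r\le1$, and let $S,W$ be disjoint vertex sets with $|S|\le s$. Suppose that every edge of $\Dd\subseteq\Hh$ lies in $S\cup W$ and has at least $p+1$ vertices $v\in W$ with $x_v\le\eta$. Then
\[
x(\Dd)\le f(\eta)\sum_{v\in W}x_v^p.
\]
\end{lemma}

\begin{proof}
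We may ignore vertices with $x_v=0$. Say that $v$ has \emph{level} $i\ge0$ if $2^{-i-1}<x_v\le2^{-i}$. Let $U_i$ be the set of vertices of $S\cup W$ of level at most $i$, so that $|U_i|\le2^{r(i+1)}$. List the vertices of each edge of $\Dd$ as $v_1,\ldots,v_r$ in nonincreasing order of coordinates. The \emph{type} of the edge is the triple $i\le j\le l$ of levels of $v_1,v_c,v_{c+1}$. The hypothesis gives $x_{v_c}\le\eta$, so $2^{-j}<2\eta$. It also shows that one of $v_1,\ldots,v_{c+1}$ lies in $W$, so $|U_l|\le(s+1)|U_l\cap W|$ for every type that occurs.

By Corollary~\ref{cor:count}, there are $O(|U_l\cap W|2^{r\gamma i})$ edges of type $(i,j,l)$. Each has weight at most $2^{-(c-1)i-j-pl}$. Put $\theta=\min\{1,c-r\gamma\}>0$. Then $(r\gamma-c+1)i-j\le(1-\theta)i-j\le-\theta j$. Summing over the types, we get
\[
x(\Dd)=O\Big(\sum_{j:\,2^{-j}<2\eta}(j+1)2^{-\theta j}\Big)\cdot\sum_{l\ge0}2^{-pl}|U_l\cap W|.
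\]
The first factor tends to $0$ with $\eta$. The second is at most $2^{p+1}\sum_{v\in W}x_v^p$.
\end{proof}

The following lemma extends a lemma of \cite{FLW}, where the length $2t$ is obtained from Dirac's theorem.

\begin{lemma}\label{lem:cone}
Let $\Ll$ be a $q$-graph, $q\ge2$, with at least two edges, covering $t$ vertices. Let $4\le j\le2t$, and let $Y$ be a set of $j$ further vertices. Then $\{F\cup\{y\}:F\in\Ll,\ y\in Y\}$ has a Berge cycle of length $j$, unless $\Ll$ consists of two disjoint edges and $j=2t-1$.
\end{lemma}

\begin{proof}
Partition the $t$ vertices into classes. The vertices of degree one in a given edge form a class, and every other vertex is a class by itself. Each class has at most $t/2$ vertices, since $t\ge3$ and a class of the first kind has size at most $q$ and misses another edge. Using one new $y\in Y$, we can join two vertices of a common edge by a Berge path with one edge. We can also join two vertices $z,z'$ of different classes by a Berge path with base vertices $z,y,z'$.

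If there are only two classes, then both have size $t/2\ge2$, so $\Ll$ consists of two disjoint edges. Split some of their vertices into $2i$ nonempty blocks, taken alternately from the two edges, where $1\le i\le q$. This gives all lengths from $4i$ to $2i+2q$. These intervals contain every integer from $4$ to $4q=2t$ except $2t-1$.

Suppose there are at least three classes. Call a set \emph{balanced} if it meets at least three classes and has at most half of its vertices in each. A balanced set of size at least four stays balanced when a vertex is deleted from a class that it meets most. By Dirac's theorem, a balanced set has a cyclic order in which consecutive vertices lie in different classes. Hence, for every $a\ge2$ up to its size, a balanced set contains $a$ vertices with such a cyclic order, and we may prescribe one of them. (The case $a=2$ is immediate.) This gives all even lengths $2a\le2t$.

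Let $j=2a+1$ with $2\le a\le t-1$. Choose distinct $u,u'$ in a largest class or, if all classes are singletons, in a common edge. If $t\ge4$, the vertices other than $u'$ form a balanced set; if $t=3$, then $a=2$. In both cases there is a cyclic order as above on $a$ vertices that contains $u$ and not $u'$. Insert $u'$ directly after $u$, joining them by one edge. The next vertex is not in the class of $u'$, so we obtain the length $2a+1$.
\end{proof}

The last lemma is needed only when $k<r$. For a $c$-graph $\Aa$, define
\[
g(\Aa):=\max_{z\ge0}\Big(r\sum_{A\in\Aa}z_A-\sum_v z_v^r\Big).
\]
Let $\Aa_j$ consist of $j$ distinct $c$-subsets of a $(c+1)$-set. Formula \eqref{eq:entropy} below is a version of the entropic description of the spectral radius due to Chao and Yu \cite{CY}.

\begin{lemma}\label{lem:small}
We have $g(\Aa_1)=p$ and $2p<g(\Aa_2)<\cdots<g(\Aa_{c+1})$. If $\Aa$ has $j$ edges, where $2\le j\le c+1$, then $g(\Aa)\le g(\Aa_j)$. Equality holds only if $\Aa\cong\Aa_j$ apart from isolated vertices.
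\end{lemma}

\begin{proof}
For a positive probability distribution $w$ on the edges, put $d_v=\sum_{A\ni v}w_A$ and
\[
\Psi_\Aa(w)=-r\sum_Aw_A\log w_A+\sum_vd_v\log d_v .
\]
We first show that
\begin{equation}\label{eq:entropy}
g(\Aa)=p\max_w\exp(\Psi_\Aa(w)/p).
\end{equation}
For $\omega>0$ and $z_v=(\omega d_v)^{1/r}$, we have $\sum_v z_v^r=c\omega$, and the AM--GM inequality gives
\begin{equation}\label{eq:amgm}
\sum_Az_A\ge\prod_A(z_A/w_A)^{w_A}=\exp\big((c\log\omega+\Psi_\Aa(w))/r\big).
\end{equation}
Taking $\omega=\exp(\Psi_\Aa(w)/p)$ shows that $g(\Aa)\ge p\omega$. Conversely, let $z$ attain $g(\Aa)$. Since $c<r$, it is positive on all covered vertices. With $\omega=\sum_A z_A$ and $w_A=z_A/\omega$, stationarity gives $z_v^r=\omega d_v$. So $g(\Aa)=p\omega$, and equality holds in \eqref{eq:amgm}, which forces $\omega=\exp(\Psi_\Aa(w)/p)$. This proves \eqref{eq:entropy}.

It follows that $g(\Aa_1)=p$ and $g(\Aa_2)\ge p2^{(r-1)/p}>2p$. Adding further edges inside the $(c+1)$-set increases $g$ strictly, because maximizers are positive.

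Now let $A_0,A_1,\ldots$ be independent edges with distribution $w$. Using $-\log d=\sum_{i\ge1}(1-d)^i/i$, we obtain
\begin{align*}
-\sum_vd_v\log d_v
&=\sum_{i\ge1}\frac1i\,\mathbb E\,|A_0\setminus(A_1\cup\cdots\cup A_i)|\\
&\ge\sum_{i\ge1}\frac1i\,\mathbb P(A_1=\cdots=A_i\ne A_0)
=-\sum_A(1-w_A)\log(1-w_A).
\end{align*}
Equality holds for $\Aa_j$. So $\Psi_\Aa(w)\le\Psi_{\Aa_j}(w)$, and $g(\Aa)\le g(\Aa_j)$ by \eqref{eq:entropy}. In the case of equality, the term $i=1$ shows that any two distinct edges have a union of size $c+1$. The term $i=2$ shows that this union contains every edge.
\end{proof}

\section{Asymptotics and Perron-vector stability}

We begin with the constructions.

\begin{lemma}\label{lem:candidates}
The $r$-graph $\Ee_n$ is $C_{\ge k}$-free, and in the exceptional case $\Mm_n$ is $C_k$-free. Moreover, $\rho(\Ss_n)\ge(L+o(1))n^{c/r}$.
\end{lemma}

\begin{proof}
In (a), no two vertices outside $S$ are consecutive on a Berge cycle, except possibly $u,v$ when $k$ is even. So the length is at most $2s$ for odd $k$ and at most $2s+1$ for even $k$. In (b), only the $k-1$ vertices of $S\cup T$ can have degree at least two. In (c), the edge $S\cup P_i$ separates $P_i$ and the edges added to it from $S$ in the incidence graph. Hence a Berge cycle either has all its base vertices in the $(k-1)$-set $S$, or uses only the at most $k-1$ edges containing one $P_i$.

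In the exceptional case, $s=c$ and $k=3c-1$. A base vertex outside $S$ of a Berge cycle in $\Mm_n$ must use both of its edges. So such vertices come in consecutive pairs, separated by core vertices. The length is therefore $2j+a$ with $j\le a\le c$, which equals $3c$ or is at most $3c-2$.

Finally, give each core vertex the coordinate $(c/(rs))^{1/r}$ and each vertex of $P_1\cup\cdots\cup P_m$ the coordinate $(rm)^{-1/r}$. This yields $\rho(\Ss_n)\ge\binom sc(cm/s)^{c/r}$.
\end{proof}

Given an $s$-set $S$ in $\Hh$, a \emph{petal} is a $p$-set $P$ disjoint from $S$ such that $F\cup P\in\Hh$ for every $F\in\binom Sc$.

\begin{theorem}\label{thm:stability}
Let $\Hh=\Hh_n$ be admissible $n$-vertex $r$-graphs with $\rho(\Hh)\ge(L-o(1))n^{c/r}$ as $n\to\infty$. Let $x_1\ge\cdots\ge x_n$ be a Perron vector, and let $S=\{1,\ldots,s\}$. Then:
\begin{itemize}
\item[(i)] $\rho(\Hh)=(L+o(1))n^{c/r}$;
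\item[(ii)] $x_i^r\to c/(rs)$ for $i\le s$, and $x_{s+1}\to0$;
\item[(iii)] the number of petals tends to infinity.
\end{itemize}
\end{theorem}

\begin{proof}
Put $\lambda=\sum_{F\in\binom Sc}x_F$. Fix $\eta>0$ and let $X=\{v:x_v>\eta\}$, so that $|X|\le\eta^{-r}$. By Corollary~\ref{cor:count}, only $O_\eta(1)$ edges have more than $c$ vertices in $X$. By Lemma~\ref{lem:light}, applied with the empty set in place of $S$, the edges with fewer than $c$ vertices in $X$ have weight at most $f(\eta)\sum_v x_v^p\le f(\eta)n^{c/r}$. Let $\Hh'$ be the family of edges with exactly $c$ vertices in $X$. Each $y\notin X$ lies in $O_\eta(1)$ of them. We claim that all but $O_\eta(1)$ vertices $y\notin X$ satisfy
\begin{equation}\label{eq:link}
\sum_{y\in e\in\Hh'}x_{e\cap X}\le\lambda.
\end{equation}

Suppose first that $p=1$. Let $\Ll_y=\{e\cap X:y\in e\in\Hh'\}$ cover $t$ vertices. There are $O_\eta(1)$ possible families $\Ll_y$, so we may assume that $\Ll_y$ is shared by at least $k'$ vertices. We apply Lemma~\ref{lem:cone} with $j=k'$. If $k\le2r$, then $|\Ll_y|\le1$, because two edges would give $2t\ge2r\ge k'$, while $4c-1>k'$. If $k\ge2r+1$, then $t\le s$ or $|\Ll_y|\le2$. In each case \eqref{eq:link} holds; in the last one we use $s\ge c+1$.

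Suppose now that $p\ge2$, so that $c=k-1$. We show that only $O_\eta(1)$ vertices $y\notin X$ lie in two edges of $\Hh'$. Otherwise there are $F,F'\in\binom Xc$ and arbitrarily many $y$ lying in distinct edges $e_y,e_y'$ with $e_y\cap X=F$ and $e_y'\cap X=F'$. In particular, $F$ lies in arbitrarily many edges. If $F=F'$, one such $y$ and the vertices of $F$ form a Berge cycle of length $k$. If $F\ne F'$, take two such vertices $y,y'$ with $y'\notin e_y\cup e_y'$. Then $y$, any $k'-3$ vertices of $F$, the vertex $y'$, and a vertex of $F'\setminus F$ form a Berge cycle of length $k'$. This proves the claim.

Since $x_{e\setminus X}\le\frac1p\sum_{y\in e\setminus X}x_y^p$ for $e\in\Hh'$, we conclude that
\[
\rho(\Hh)\le\frac{r\lambda}p\sum_vx_v^p+rf(\eta)n^{c/r}+O_\eta(1).
\]
Pass to any subsequence along which $x_i\to a_i$ for $i\le s+1$, and put $\tau=\sum_{i\le s}a_i^r$. H\"older's inequality gives $\sum_v x_v^p\le((1-\tau-a_{s+1}^r)^{p/r}+o(1))n^{c/r}$. By Maclaurin's inequality and the power-mean inequality, $\lim\lambda\le\binom sc(\tau/s)^{c/r}$, with equality only if $a_1=\cdots=a_s$. Letting $n\to\infty$ and then $\eta\to0$, we get
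\[
L\le\limsup\frac{\rho(\Hh)}{n^{c/r}}\le\frac rp\binom sc\Big(\frac\tau s\Big)^{c/r}(1-\tau-a_{s+1}^r)^{p/r}\le L.
\]
The last inequality is an equality only for $\tau=c/r$ and $a_{s+1}=0$. This proves (i) and (ii).

By (ii) and Lemma~\ref{lem:light}, the edges with fewer than $c$ vertices in $S$ have weight $o(n^{c/r})$. There are $O(1)$ edges with more than $c$ vertices in $S$. Suppose that the number of petals is bounded along a subsequence. If $s=c$, then $\rho(\Hh)=o(n^{c/r})$. If $s>c$, then $p=1$, and all but boundedly many $y\notin S$ miss an edge $F\cup\{y\}$ with $F\in\binom Sc$. Hence $\rho(\Hh)\le r(\lambda-\varepsilon)\sum_v x_v+o(n^{c/r})$ for a fixed $\varepsilon>0$, while $r\lambda\sum_v x_v\le(L+o(1))n^{c/r}$. Both alternatives contradict (i).
\end{proof}

Corollary~\ref{cor:asymptotic} follows from Lemma~\ref{lem:candidates} and Theorem~\ref{thm:stability}(i).

\section{Proof of the exact theorems}\label{sec:exact}

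Let $\Hh$ be an admissible $n$-vertex $r$-graph of maximum spectral radius $\rho$, with $n$ large. Let $x$, $S$ and $\lambda$ be as in Theorem~\ref{thm:stability} and its proof. Define $\beta$ by $\rho\beta^c=\lambda$, so that $\lambda=\Theta(1)$ and $\beta=\Theta(n^{-1/r})$. For an $r$-graph $\Hh'$ on $V(\Hh)$ and $y\ge0$, put
\[
Q(\Hh',y):=r\sum_{e\in\Hh'}y_e-\rho\sum_vy_v^r.
\]
The extremality of $\Hh$ means that
\begin{equation}\label{eq:Q}
Q(\Hh',y)\le0=Q(\Hh,x)\qquad\text{whenever $\Hh'$ is admissible.}
\end{equation}

The petals are pairwise disjoint. This is clear for $p=1$. For $p\ge2$, a vertex in two petals would form a Berge cycle of length $k$ with $S$. A vertex outside $S$ is \emph{good} if it lies in a petal, and \emph{bad} otherwise. Let $B$ be the set of bad vertices. An edge is \emph{extra} if it has more than $p$ vertices outside $S$, and \emph{basic} otherwise. A \emph{segment} is a Berge path whose edges are extra, whose base vertices lie outside $S$, and whose two ends lie in different petals. Segments are \emph{disjoint} if they share no base vertex and no edge; we use several segments at once only when $p=1$.

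\begin{lemma}\label{lem:closing}
Suppose that $\Hh$ has $j\ge1$ disjoint segments with $w$ base vertices in total, and let $j\le a\le s$. Then $\Hh$ has a Berge cycle of length $w+a$. If $s>c$, it has one of every length from $w+a$ to $w+2a-j$.
\end{lemma}

\begin{proof}
Place $a$ core vertices around a circle, and put the segments in $j$ of the $a$ gaps. Attach each end by a basic edge through its petal. Bridge every other gap with a new petal $P$. One edge $F\cup P$ suffices because $c\ge2$. If $s>c$, we may instead use two such edges and make the vertex of $P$ a base vertex.
\end{proof}

The same construction allows one more way to fill a gap.
\begin{itemize}
\item[$(*)$] A single good vertex $y$ can fill a gap if an otherwise unused extra edge contains $y$ and an end of the gap. We attach $y$ to the other end by a basic edge.
\end{itemize}

We first show that the extra edges are essentially confined to a set whose size is controlled by $|B|$.

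\begin{lemma}\label{lem:local}
There is a set $W$, the union of $B$ and some petals, with $|W|=O(|B|+1)$, such that every extra edge is contained in $S\cup W$ or disjoint from it. Let $\Nn$ be the family of extra edges of the second kind. Then either $\Nn=\varnothing$, or we are in the exceptional case, $\Nn$ is a matching, and $|W|=O(|B|)$.
\end{lemma}

\begin{proof}
Suppose first that $p\ge2$, so that $s=k-1$. Lemma~\ref{lem:closing}, with $a=k-2$ or $a=k'-3$, excludes segments with two or three base vertices. Together with $(*)$, this shows that
\begin{equation}\label{eq:petals}
\begin{gathered}
\text{an extra edge meets at most one petal, and if it meets one then it avoids $S$;}\\
\text{extra edges that meet different petals are disjoint.}
\end{gathered}
\end{equation}
In particular, every extra edge meets $B$. Let $W$ consist of $B$ and the petals met by extra edges. Then $|W|\le(p+1)|B|$ and $\Nn=\varnothing$.

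Now let $p=1$, and let $\nu$ be the maximum number of disjoint two-vertex segments. Suppose that $\nu\ge c$. If $s>c$, then one segment gives a Berge cycle of length $2s+1$ and two give one of length $2s+2$, which is impossible. So $s=c$, and we obtain all lengths $2j+a$ with $1\le j\le a\le c$. These are all integers from $3$ to $3c$ except $3c-1$. Since $3\le k\le2c+2\le3c$, we must have $\Cc=C_k$ and $k=3c-1$, with $c\le3$. Thus $\nu\ge c$ is possible only in the exceptional case.

\smallskip
\noindent\emph{Case 1: $\nu<r+3$.}
Take $\nu$ disjoint two-vertex segments. Let $B'$ consist of $B$ and all vertices outside $S$ in their edges, so that $|B'|\le|B|+r(r+3)$. By maximality, every extra edge has at most one vertex outside $S\cup B'$. Let $N$ be the set of vertices outside $S\cup B'$ that lie in an extra edge, and choose such an edge $e_y$ for each $y\in N$. It suffices to prove that $|N|=O(|B'|)$, since we can then take $W=B'\cup N$.

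No set $R$ equals $e_y\setminus\{y\}$ for $k'$ different vertices $y$. Otherwise Lemma~\ref{lem:cone} applies to $\binom Sc\cup\{R\}$, which covers at least $s+1\ge k'/2$ vertices. The exception in that lemma would require $s=c$ and $k'=4c-1>2r$, so it does not occur. Hence each of the nonempty sets $e_y\cap B'$ arises from fewer than $2^sk'$ vertices $y$.

Suppose that there are more than $D|B'|$ distinct sets $e_y\cap B'$. By (F1) and (F2), there are distinct such sets $R_0,\ldots,R_{k'-3}$ and distinct vertices $b_i\in R_{i-1}\cap R_i$. Let $y,y'\in N$ correspond to $R_0$ and $R_{k'-3}$. Then $y,b_1,\ldots,b_{k'-3},y'$ are the base vertices of a segment, and Lemma~\ref{lem:closing} with $a=1$ gives a Berge cycle of length $k'$. This contradiction shows that $|N|\le2^sk'D|B'|$.

\smallskip
\noindent\emph{Case 2: $\nu\ge r+3$.}
Now we are in the exceptional case, with $s=c\le3$ and $k=3c-1$. There is no three-vertex segment. Indeed, it would be disjoint from $c-2$ of the $\nu\ge6$ segments, giving the length $3+2(c-2)+c=k$. Similarly, no extra edge contains both a good vertex and a core vertex, since $(*)$ and $c-1$ segments would give the length $1+2(c-1)+c=k$.

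The absence of three-vertex segments has two consequences. Each bad vertex shares extra edges with at most $r-1$ good vertices, and the edges consisting entirely of good vertices are pairwise disjoint. All other extra edges meet $B$. Let $N$ be the set of good vertices that share an extra edge with a bad vertex. Let $W$ be the union of $B$, $N$, and the edges of good vertices that meet $N$. Then $|W|\le r^2|B|$, and $\Nn$ is a matching.
\end{proof}

\begin{lemma}\label{lem:bad}
We have $|B|<p$.
\end{lemma}

\begin{proof}
Suppose that $|B|\ge p$. Take $W$ from Lemma~\ref{lem:local}, so that $|W|=O(|B|)$, and let $\Dd$ be the family of extra edges inside $S\cup W$. Lemma~\ref{lem:light} with $\eta=x_{s+1}$ gives $x(\Dd)=o(1)\sum_{v\in W}x_v^p$. The basic edges that meet $W$ have weight at most $\lambda\sum_{v\in W}x_v^p$. Multiply \eqref{eq:eigen} by $x_v$, sum over $v\in W$, and apply H\"older's inequality. This gives
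\[
\rho\sum_{v\in W}x_v^r\le2r\lambda\sum_{v\in W}x_v^p\le2r\lambda|W|^{c/r}\Big(\sum_{v\in W}x_v^r\Big)^{p/r}.
\]
Hence $\sum_{v\in W}x_v^r=O(|W|\beta^r)$ and $\sum_{v\in W}x_v^p=O(|W|\beta^p)$. Therefore
\begin{equation}\label{eq:loss}
x(\Dd)=o(|B|\beta^p).
\end{equation}

Form $\Hh'$ by deleting $\Dd$ and adding the basic edges needed to turn $\lfloor|B|/p\rfloor$ disjoint $p$-subsets of $B$ into petals. Then $\Hh'$ is contained in a copy of $\Ss_n$ or, in the exceptional case, of $\Mm_n$. So it is admissible. Let $y$ equal $\beta$ on the new petals, $0$ on the rest of $B$, and $x$ elsewhere.

Each new petal, through its edges and its coordinates, contributes $r\lambda\beta^p-p\rho\beta^r=c\lambda\beta^p$ to $Q(\Hh',y)$. If $p\ge2$, no basic edge of $\Hh$ meets $B$, so the corresponding terms of $Q(\Hh,x)$ are nonpositive. If $p=1$, a vertex $b\in B$ contributed
\[
r\lambda_bx_b-\rho x_b^r\le c\lambda_b(\lambda_b/\rho)^{1/c}\le c\lambda_b\beta,
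\]
where $\lambda_b$ is the sum of $x_F$ over the sets $F\in\binom Sc$ with $F\cup\{b\}\in\Hh$. Here $\lambda-\lambda_b=\Omega(1)$ by Theorem~\ref{thm:stability}(ii). In both cases,
\[
Q(\Hh',y)-Q(\Hh,x)\ge\Omega(|B|\beta^p)-r\,x(\Dd).
\]
By \eqref{eq:loss} this is positive, contrary to \eqref{eq:Q}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:long} and~\ref{thm:single}]
If $p=1$, Lemma~\ref{lem:bad} shows that every vertex outside $S$ is good, so $x$ is positive by \eqref{eq:eigen}. Adding an edge would then increase the spectral radius. In Cases 1 and 2 it is therefore enough to show that $\Hh$ is contained in a copy of the asserted hypergraph.

\smallskip
\noindent\emph{Case 1: $k\ge2r+1$.}
We argue as in \cite{FLW}. If $k=2s+1$, Lemma~\ref{lem:closing} excludes all extra edges. Let $k=2s+2$. The same lemma excludes a three-vertex segment, and also two disjoint two-vertex segments. So if there are at least two extra edges, they all have the same two vertices outside $S$. Suppose there is just one extra edge and it has at least three vertices outside $S$. Replacing all but two of these by core vertices increases its weight and gives a subhypergraph of $\Ee_n$, contrary to \eqref{eq:Q}. Hence $\Hh\subseteq\Ee_n$.

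\smallskip
\noindent\emph{Case 2: $r\le k\le2r$.}
Here $s=c=r-1$. Put $t=k-r\le c+1$. If $t\le1$, Lemma~\ref{lem:closing} with $a=k-2$ excludes all extra edges. So let $t\ge2$, and apply Lemma~\ref{lem:local}. If $\Nn\ne\varnothing$, then we are in the exceptional case and $W=\varnothing$, so $\Hh\subseteq\Mm_n$.

Suppose that $\Nn=\varnothing$. Then there are $O(1)$ extra edges. For $v\notin S$, equation \eqref{eq:eigen} reads $\rho x_v^{r-1}=\lambda+o(1)$, so $x_v=(1+o(1))\beta$ uniformly. Let $M$ be the number of edges with exactly two vertices outside $S$. The extra edges have total weight
\[
(M+o(1))\,r^{-(r-2)/r}\beta^2.
\]
In the exceptional case, the extra edges of $\Mm_n$ have weight $\Theta(n\beta^r)=\Theta(1)$, contrary to \eqref{eq:Q}. So we are not in that case, and comparison with $\Ee_n$ gives $M\ge c\binom t2$.

Let $J$ be the graph formed by the pairs $e\setminus S$ of these $M$ edges, without isolated vertices. We claim that $J$ has at most $t$ vertices. Otherwise take a spanning forest of $J$ whose components are stars with at least one edge, and order the stars from largest to smallest. Select exactly $t+1$ vertices by taking whole stars in this order and possibly a part of one more star. A star can supply any number $i$ of its vertices in $\max\{1,i-2\}$ gaps between the $c$ core vertices. To do so, use one segment with at most three vertices, if $i\ge2$, and place the other leaves singly by $(*)$. The rule $(*)$ applies in every gap, because the edge of a leaf misses only one core vertex. If the first star has at least three vertices, we need at most $t-1\le c$ gaps. If not, we need $\lceil(t+1)/2\rceil\le c$ gaps. Either way we get a Berge cycle of length $t+1+c=k$, which proves the claim.

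Each pair lies in at most $c$ of the $M$ edges. Hence $J$ is complete on a $t$-set $T$. Suppose that an extra edge contains a vertex $y\notin S\cup T$, and let $v$ be another of its vertices outside $S$. If $v\in T$, then $y$ followed by a Hamilton path of $J$ starting at $v$ is a segment with $t+1$ vertices. If $v\notin T$, put the segment $y,v$ in one gap and $t-1$ vertices of $T$ in another, using $(*)$ if $t=2$. Both possibilities give a Berge cycle of length $k$. So all extra edges lie in $S\cup T$, and $\Hh\subseteq\Ee_n$.

\smallskip
\noindent\emph{Case 3: $k<r$.}
Here $s=c=k-1$. By Lemma~\ref{lem:bad}, there are exactly $m$ petals and $|B|=\ell$. As $|S\cup B|<r$, every extra edge meets a petal. By \eqref{eq:petals}, it lies in $P\cup B$ for a unique petal $P$, and we say that it \emph{belongs} to $P$. It has at least $c$ vertices in $B$, with equality exactly when it contains $P$. Edges belonging to different petals are disjoint.

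At most $k-2$ edges belong to one petal $P$. Indeed, any two of them share at least $2r-(2p-1)\ge k$ vertices, and each shares at least $r-\ell\ge k$ vertices with $S\cup P$. So $k-1$ of them and $S\cup P$ would form a Berge cycle of length $k$.

If $\ell=0$, there are no extra edges and we are done. Otherwise label the petals so that all extra edges lie in $U=B\cup P_1\cup\cdots\cup P_\ell$. Let $\Dd$ be the family of extra edges, and put $\Aa^i=\{A\in\binom Bc:P_i\cup A\in\Hh\}$. The families $\Aa^i$ are pairwise vertex-disjoint. For nonnegative vectors $y$ on $U$, define
\[
\Phi_\varepsilon(y)=r\sum_{i=1}^\ell y_{P_i}+r\varepsilon\sum_{e\in\Dd}y_e-\sum_{v\in U}y_v^r.
\]
The terms of $Q(\Hh,x)$ that involve $U$ add up to $\rho\beta^r\Phi_{1/\rho}(x|_U/\beta)$. We claim that, for fixed $\Dd$ and $\varepsilon\to0$,
\begin{equation}\label{eq:expansion}
\max\Phi_\varepsilon=\ell c+\varepsilon^{r/p}\Big(\sum_ig(\Aa^i)+o(1)\Big).
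\end{equation}
Substituting $y_v=\varepsilon^{1/p}z_v$ for $v\in B$, we can write $\Phi_\varepsilon(y)$ as
\[
\sum_{i=1}^\ell\Big(ry_{P_i}-\sum_{v\in P_i}y_v^r\Big)
+\varepsilon^{r/p}\Big(r\sum_{e\in\Dd}\varepsilon^{(|e\cap B|-c)/p}\,y_{e\setminus B}\,z_{e\cap B}-\sum_{v\in B}z_v^r\Big).
\]
The first sum is at most $\ell c$, with equality only when $y=1$ on the petals. For small $\varepsilon$ the maximizers of $\Phi_\varepsilon$ are uniformly bounded. So they converge to the unique maximizer of $\Phi_0$, which equals $1$ on the petals. In the last bracket, the positive terms have degree at most $\ell<r$ in $z$. Their coefficients tend to $r$ if $|e\cap B|=c$, and to $0$ otherwise. Thus the maximum of that bracket over $z$ tends to $\sum_i g(\Aa^i)$. This gives the upper bound in \eqref{eq:expansion}, and taking $y=1$ on the petals gives the lower bound.

The extra edges of $\Ee_n$ can also be placed in $U$, and there are only boundedly many possible families $\Dd$ on $U$. By \eqref{eq:Q} and \eqref{eq:expansion}, the sum $\sum_i g(\Aa^i)$ is therefore at least its value for $\Ee_n$.

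If $k=3$, each $\Aa^i$ has at most one member, so exactly $\lfloor\ell/2\rfloor$ of them are nonempty. Let $k\ge4$, write $\ell=ak+b$ with $0\le b<k$, and put $g^*=g(\Aa_{k-2})>2p$. A family with at least two members covers at least $k$ vertices. Suppose there are $a-j$ such families, where $j\ge0$. Then the number of one-member families is at most
\[
\Big\lfloor\frac{jk+b}{k-1}\Big\rfloor\le2j+\Big\lfloor\frac b{k-1}\Big\rfloor .
\]
Lemma~\ref{lem:small} gives
\[
\sum_ig(\Aa^i)\le ag^*+\Big\lfloor\frac b{k-1}\Big\rfloor p-j(g^*-2p).
\]
The first two terms are the value for $\Ee_n$. Hence $j=0$, there are $a$ copies of $\Aa_{k-2}$, and there is a one-member family exactly when $b=k-1$.

For every $k$, then, $\Hh$ contains a copy of $\Ee_n$. A further extra edge cannot belong to a petal that already has $k-2$ of them. Nor can it belong to any other petal, because edges belonging to different petals are disjoint, and this leaves no unused $c$-subset of $B$ available. Thus $\Hh\cong\Ee_n$.
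\end{proof}

\section{Berge triangles}

The upper bounds below use weighted incidences, as in the method of Lu and Man \cite{LM}. We write $N(v)$ for the set of other vertices that share an edge with $v$. A pair is \emph{private} if it lies in exactly one edge. In a $C_3$-free hypergraph,
\begin{equation}\label{eq:private}
N(y)\cap N(z)\subseteq e\qquad\text{whenever $\{y,z\}$ is a private pair of the edge $e$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:triangle}]
Take $a$ disjoint pairs, and $b$ further disjoint sets of size $r-2$. Let the edges be all unions of one set of each kind. For $r\in\{3,4\}$ this $r$-graph is $C_3$-free. A vector that is constant on each side shows that its spectral radius is at least $(ab^2)^{1/3}$ for $r=3$, and at least $(ab)^{1/2}$ for $r=4$. This gives both lower bounds.

Let $\Hh$ be a $C_3$-free $3$-graph, and put $M=\max\{ab^2:2a+b=n\}$. Choosing $|2a-n/3|\le1$ shows that $2M\ge4n^3/27-n-1\ge4(n-1)^3/27$ for $n\ge4$. An edge with two non-private pairs would lie on a Berge triangle. So we can split each edge into a \emph{spine} $\{u,v\}$ and a \emph{tip} $w$ such that $\{u,w\}$ and $\{v,w\}$ are private. Suppose that a vertex $v$ is the tip of $a_v$ edges, lies in the spine of $b_v$ edges, and lies in $s_v$ distinct spines. Put $d_v=2a_v+b_v$. Then $|N(v)|=d_v+s_v$.

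Consider an edge with spine $\{u,v\}$ and tip $w$. By \eqref{eq:private}, $|N(u)|+|N(w)|\le n+1$. Since $s_u\ge1$, we get $d_u\le n-d_w-s_w$, and the same holds for $d_v$. If $s_w=0$, then $d_w=2a_w$ and $d_ud_vd_w\le2M$. If $s_w\ge1$, then $d_ud_vd_w\le4(n-1)^3/27\le2M$. The AM--GM inequality now gives
\[
3x_ux_vx_w\le M^{1/3}\Big(\frac{x_u^3}{d_u}+\frac{x_v^3}{d_v}+\frac{2x_w^3}{d_w}\Big).
\]
Summing over the edges, we obtain $\rho(\Hh)\le M^{1/3}$.

Now let $\Hh$ be a $C_3$-free $4$-graph, and let $d(v)$ be the degree of $v$. The same use of the AM--GM inequality gives $\rho(\Hh)^4\le\max_e\prod_{v\in e}d(v)$. Call two edges \emph{twins} if they share three vertices. A third edge meeting one of two twins in two vertices would create a Berge triangle. In an edge without a twin, the non-private pairs are disjoint, so the edge splits into two pairs whose four cross pairs are private. Each edge through $v$ without a twin thus gives $v$ two neighbors by cross pairs. Two twins give four neighbors if both contain $v$, and three if only one does. All these neighbors are distinct, so $|N(v)|\ge2d(v)$. If $v$ lies in an edge without a twin, its partner in the splitting is one more neighbor, so $|N(v)|\ge2d(v)+1$.

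If $e$ has no twin, then \eqref{eq:private} gives $d(y)+d(z)\le\lfloor n/2\rfloor$ for each cross pair $\{y,z\}$. Hence $\prod_{v\in e}d(v)\le\lfloor\lfloor n/2\rfloor^2/4\rfloor^2$. If $e$ has a twin $e'$, then two vertices of $e$ have no common neighbor outside $e\cup e'$. So $\sum_{v\in e}2d(v)\le n+15$, and $\prod_{v\in e}d(v)\le((n+15)/8)^4$. For large $n$ this is smaller than the preceding bound.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Theorem~\ref{thm:long} settles the problem for long Berge cycles for all fixed $r,k\ge3$ and large $n$. Theorems~\ref{thm:single} and~\ref{thm:triangle} determine $\spex_r(n,C_k)$ for every $k\ge3$ when $r\in\{3,4\}$. For a single cycle we have not determined the answer when $r\ge\max\{5,(k-1)\lfloor k/2\rfloor\}$. The inequality $\rho(\Hh)\ge re(\Hh)/n$ shows what changes there.

First, $\Ee_n$ is not extremal for $C_k$ when $r>(k-1)^2$. Choose each $r$-set independently with probability $\varepsilon n^{1-r+1/(k-1)}$. The expected number of edges is $\Theta(\varepsilon n^{k/(k-1)})$, and the expected number of Berge cycles of length $k$ is $O(\varepsilon^kn^{k/(k-1)})$. For small $\varepsilon$, deleting one edge from each cycle gives $\spex_r(n,C_k)=\Omega(n^{1/(k-1)})$. On the other hand, $\rho(\Ee_n)=\Theta(n^{(k-1)/r})$.

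Second, for $k=4$ the range $r\le5$ of Theorem~\ref{thm:single} is best possible, except perhaps for the value $r=6$. The preceding paragraph covers $r\ge10$. For $r\in\{7,8,9\}$ we use a blow-up, as in \cite{GP}. Lazebnik and Verstra\"ete \cite{LV} constructed $3$-graphs on $N$ vertices with $\Theta(N^{3/2})$ edges and no Berge cycle of length at most four. Pass to a $3$-partite subhypergraph with a constant fraction of the edges. Replace each vertex of the $i$th part by $m_i\le3$ copies, where $m_1+m_2+m_3=r$. A Berge cycle of length four in the resulting $r$-graph would project to a nontrivial closed trail of length at most eight in the original incidence graph, which is impossible. Hence $\spex_r(n,C_4)=\Omega(n^{1/2})$, whereas $\rho(\Ee_n)=\Theta(n^{3/r})$.

Finally, suppose that $\Ee_n$ were extremal for $C_k$ for some $r>(k-1)\lfloor k/2\rfloor$. Then $C_k$-free $r$-graphs would have $O(n^{1+(k-1)/r})$ edges, which would lower the exponent in the Gy\H{o}ri--Lemons theorem. So, apart from the boundary value $r=(k-1)\lfloor k/2\rfloor$, the range of Theorem~\ref{thm:single} cannot be extended without such progress on the edge problem. It would be interesting to decide the boundary case $(r,k)=(6,4)$.

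{\footnotesize
\begin{thebibliography}{99}

\bibitem{BS}
J.~A.~Bondy and M.~Simonovits, Cycles of even length in graphs, \emph{J. Combin. Theory Ser. B} \textbf{16} (1974), 97--105.

\bibitem{CY}
T.-W.~Chao and H.-H.~H.~Yu, When entropy meets Tur\'an: new proofs and hypergraph Tur\'an results, arXiv:2412.08075.

\bibitem{CDT}
S.~Cioab\u{a}, D.~N.~Desai and M.~Tait, The spectral even cycle problem, \emph{Combin. Theory} \textbf{4} (2024), no.~1.

\bibitem{CD}
J.~Cooper and A.~Dutle, Spectra of uniform hypergraphs, \emph{Linear Algebra Appl.} \textbf{436} (2012), 3268--3292.

\bibitem{EGMSTZ}
B.~Ergemlidze, E.~Gy\H{o}ri, A.~Methuku, N.~Salia, C.~Tompkins and O.~Zamora, Avoiding long Berge cycles: the missing cases $k=r+1$ and $k=r+2$, \emph{Combin. Probab. Comput.} \textbf{29} (2020), 423--435.

\bibitem{FLW}
L.~Feng, L.~Lu and T.~Wu, Spectral extremal hypergraphs without long Berge cycles, arXiv:2609.25030.

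\bibitem{FKL}
Z.~F\"uredi, A.~Kostochka and R.~Luo, Avoiding long Berge cycles, \emph{J. Combin. Theory Ser. B} \textbf{137} (2019), 55--64.

\bibitem{GH}
J.~Gao and X.~Hou, The spectral radius of graphs without long cycles, \emph{Linear Algebra Appl.} \textbf{566} (2019), 17--33.

\bibitem{GP}
D.~Gerbner and C.~Palmer, Extremal results for Berge hypergraphs, \emph{SIAM J. Discrete Math.} \textbf{31} (2017), 2314--2327.

\bibitem{Gy}
E.~Gy\H{o}ri, Triangle-free hypergraphs, \emph{Combin. Probab. Comput.} \textbf{15} (2006), 185--191.

\bibitem{GL}
E.~Gy\H{o}ri and N.~Lemons, Hypergraphs with no cycle of a given length, \emph{Combin. Probab. Comput.} \textbf{21} (2012), 193--201.

\bibitem{GLSZ}
E.~Gy\H{o}ri, N.~Lemons, N.~Salia and O.~Zamora, The structure of hypergraphs without long Berge cycles, arXiv:1812.10737.

\bibitem{HCC}
Y.~Hou, A.~Chang and J.~Cooper, Spectral extremal results for hypergraphs, arXiv:1909.08120.

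\bibitem{JM}
T.~Jiang and J.~Ma, Cycles of given lengths in hypergraphs, \emph{J. Combin. Theory Ser. B} \textbf{133} (2018), 54--77.

\bibitem{KL}
A.~Kostochka and R.~Luo, On $r$-uniform hypergraphs with circumference less than $r$, arXiv:1807.04683.

\bibitem{LV}
F.~Lazebnik and J.~Verstra\"ete, On hypergraphs of girth five, \emph{Electron. J. Combin.} \textbf{10} (2003), R25.

\bibitem{LM}
L.~Lu and S.~Man, Connected hypergraphs with small spectral radius, \emph{Linear Algebra Appl.} \textbf{509} (2016), 206--227.

\bibitem{Nik}
V.~Nikiforov, The spectral radius of graphs without paths and cycles of specified length, \emph{Linear Algebra Appl.} \textbf{432} (2010), 2243--2256.

\bibitem{Qi}
L.~Qi, Eigenvalues of a real supersymmetric tensor, \emph{J. Symbolic Comput.} \textbf{40} (2005), 1302--1324.

\bibitem{WY}
W.-H.~Wang and L.-J.~Yu, The upper bound of the spectral radius for the hypergraphs without Berge-graphs, arXiv:2312.00368.

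\end{thebibliography}
}
\end{document}
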